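# Sharp universal bounds on the mean first passage time for general diffusions in planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relation between the mean first passage time (MFPT) and the harmonic measure $\omega$ of the escape region from Brownian motion to every smooth planar diffusion, with arbitrary drift and anisotropy. The time lost in reflections is at most $\operatorname{arccosh}(1/\omega)/(\alpha\sigma_0)$, where $\sigma_0$ is the smallest steady-state conductivity. The bound holds for any number of exits and reflecting obstacles. The number $\alpha$ is an explicit function of the Péclet number: it equals $\pi$ under detailed balance and saturates at $8/3$. Stirring can therefore raise the prefactor of the logarithmic law from $1/\pi$ to $3/8$, but no further. The constant is optimal at every Péclet number and in every smooth simply connected domain. A lower bound shows that the logarithmic growth persists, and recovers the known Brownian law as a special case.

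---

How much can a force or a flow delay the escape of a diffusing particle? For small exits, the MFPT has been studied extensively [1]. Asymptotic expansions are known for several windows [2] and for potential forces [3]. Recent rigorous results cover quasi-stationary [4] and fixed [5] initial conditions. All these expansions concern a reversible process in a fixed domain with shrinking windows. Exact solutions are rarer; one example is the disk with several exits [6]. Grebenkov [7] solved the problem for one exit in any simply connected planar domain $\Omega$, with generator $D(x)\Delta$. His formula splits the MFPT into the time to reach the boundary and a reflection term. The leading part of the latter is $\frac{|\Omega|}{\pi D_h}\ln(1/\omega)$, where $\omega$ is the harmonic measure of the exit and $D_h$ is the harmonic mean of $D(x)$. The derivation rests on conformal invariance, and the extension to general Fokker–Planck operators is left open in [7]. For incompressible flows, a sharp bound independent of the flow is known when the whole boundary is absorbing [8].

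In this letter, we give the extension to general Fokker–Planck operators in the plane. We show that the prefactor of $\ln(1/\omega)$ then depends on the flow, so the general law must be an inequality. We derive this inequality, valid for exits of any size, and determine its optimal constant.

Two examples indicate what can be expected. The first is heuristic and is made rigorous in SM3. Consider a long channel with an exit at one end, and add a weak circulation that runs towards the exit along the axis and returns along the walls. It reduces $\ln(1/\omega)$ at first order in its amplitude, whereas Taylor dispersion [9] shortens the MFPT only at second order. The prefactor $1/\pi$ is thus exceeded, and it is not obvious that any finite prefactor survives strong stirring. In the second example, a Brownian particle starts at distance $\sqrt\varepsilon$ from the center of the annulus $\varepsilon<|x|<1$ and escapes through the inner circle. Here $\omega=1/2$, while the MFPT diverges as $\varepsilon\to0$. A bound in terms of $\omega$ can therefore be expected only for exits on the outer boundary.

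Let $\Omega$ be a bounded planar domain with a smooth boundary, possibly with finitely many holes. The escape region $\Gamma$ is a nonempty finite union of closed arcs of positive length on the outer boundary. The rest of $\partial\Omega$, including the holes, is called the wall. The diffusion has the generator

$$\mathcal L=\sum_{i,k}D_{ik}(x)\,\partial_i\partial_k+\mathbf b(x)\cdot\nabla ,\tag{1}$$

where the drift $\mathbf b$ and the symmetric positive definite tensor $\mathbf D$ are smooth on $\overline\Omega$. The MFPT solves

$$\mathcal L\mathcal T=-1\ \text{ in }\Omega,\qquad \mathcal T=0\ \text{ on }\Gamma,\qquad \mathbf n\cdot\mathbf D\nabla\mathcal T=0\ \text{ on the wall}.\tag{2}$$

The harmonic measure seen from $x_0\in\Omega$ is $\omega=h(x_0)$, where $\mathcal Lh=0$, $h=1$ on $\Gamma$, and $h=0$ on the wall. It is the probability that this diffusion makes its first contact with the boundary on $\Gamma$.

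The other ingredients come from the steady state of the closed system, in which $\Gamma$ also reflects. Let $p>0$ be its probability density and $\mathbf j=p\mathbf b-\nabla\cdot(p\mathbf D)$ its current. The current is divergence-free and tangent to $\partial\Omega$. Hence $\mathbf j=(\partial_2\Psi,-\partial_1\Psi)$, with a stream function $\Psi$ that vanishes on the outer boundary. We define the conductivity and the Péclet number by

$$\sigma(x)=p(x)\sqrt{\det\mathbf D(x)},\qquad \kappa=\max_{\overline\Omega}\frac{|\Psi|}{\sigma},\tag{3}$$

and write $\sigma_0=\min\sigma$ and $\sigma_1=\max\sigma$. Detailed balance means $\kappa=0$. In the setting of [7], $\kappa=0$ and $\sigma\equiv D_h/|\Omega|$.

Let $\mathcal T_{\rm out}$ be the MFPT to the whole outer boundary, with the holes still reflecting. Our main result, proved in SM1, is that for every such $\Omega$, $\Gamma$, $\mathcal L$ and $x_0$,

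$$\boxed{\ \mathcal T(x_0)=\mathcal T_{\rm out}(x_0)+\int_\Omega p\,W\,dx,\qquad 0\le W(x)\le\frac{\operatorname{arccosh}(1/\omega)}{\alpha(\kappa)\,\sigma_0}\ }\tag{4}$$

Here $W$ is the reflection part of the Green's function, and

$$\alpha(\kappa)=\begin{cases}(1+\kappa^2)(\pi-4\arctan\kappa)+2\kappa+\frac23\kappa^3, & 0\le\kappa\le1,\\[2pt] 8/3, & \kappa\ge1.\end{cases}\tag{5}$$

The function $\alpha$ decreases from $\pi$ at $\kappa=0$ to $8/3$ at $\kappa=1$.

In the setting of [7], the exact formula gives $\max W=\frac{|\Omega|}{\pi D_h}\ln\cot(\pi\omega/4)$. As $\omega\to0$, the bound (4) exceeds this value only by the constant $\frac{|\Omega|}{\pi D_h}\ln\frac\pi2$.

An important case is a stirred fluid, where $\mathbf D=D\,\mathrm{Id}$ is constant and $\mathbf b$ is incompressible and tangent to the boundary. Then $p=1/|\Omega|$ and $\sigma=D/|\Omega|$. When the whole boundary absorbs, the MFPT in any such flow is at most $|\Omega|/(4\pi D)$ [8, Theorem 1.2]. For a simply connected domain, Eq. (4) thus gives

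$$\mathcal T(x_0)\le\frac{|\Omega|}{D}\left(\frac1{4\pi}+\frac38\operatorname{arccosh}\frac1\omega\right)\tag{6}$$

for all shapes, exits, starting points and flows, however strong. Equality holds at the center of an unstirred disk with $\omega=1$.

Our second result is that the constant (5) cannot be improved. Fix any smooth simply connected $\Omega$, any $x_0\in\Omega$ and any $\kappa\ge0$. For a stirred fluid we prove in SM3 that

$$\lim_{\delta\to0}\ \sup_{\omega<\delta}\ \frac{D\,\mathcal T(x_0)}{|\Omega|\ln(1/\omega)}=\frac1{\alpha(\kappa)},\tag{7}$$

where the supremum runs over all escape regions and all flows of Péclet number at most $\kappa$ for which $\omega<\delta$. The limit does not depend on the domain. It is approached by a single shrinking exit and a narrow jet aimed at it, the flow being adapted to the exit. In particular, the prefactor $1/\pi$ fails for every $\kappa>0$, and $3/8$ is the best prefactor valid for all flows.

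The logarithm is also a lower bound. If $\Omega$ is simply connected and $\Gamma$ is a single arc, then for every operator (1) we have (see SM2)

$$\mathcal T(x_0)\ge\frac{\ln(1/\omega)}{\beta(\kappa)\,\sigma_1}-C,\qquad \beta(\kappa)=(1+\kappa^2)\left(\pi\sqrt{1+\kappa^2}+2\kappa\right).\tag{8}$$

The constant $C$ depends on $\Omega$, $x_0$, $p$ and $\mathbf D$, but not on $\Gamma$ or on the current. Since $\alpha(0)=\beta(0)=\pi$, the bounds (4) and (8) match when detailed balance holds and $\sigma$ is constant:

$$\mathcal T(x_0)=\frac{\ln(1/\omega)}{\pi\sigma}+O(1),\tag{9}$$

uniformly over all arcs. This contains the leading term of [7] and allows arbitrary anisotropy.

Our proof descends from the estimates of harmonic measure by Carleman and Beurling [10, 11] and from Baernstein's star function [12]. The function $\Phi$ in SM1 is a Legendre transform of a star function, taken along the level curves of the Green's function. The classical argument uses the symmetry of the operator. The new step is that two of the second derivatives of $\Phi$ do not involve the current at all. They satisfy a weak form of $\Phi_{tt}\Phi_{\lambda\lambda}\ge4\sigma_0^2$, and the self-similar solution of the corresponding equation produces the number $8/3$. (The equation $u_{11}u_{22}=1$ was studied for other purposes in [13].) The lower bound uses a logarithmic test function in the spirit of Moser [14].

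Equation (4) involves only a steady state, a first-contact probability and two mean times, so it can serve as a test of irreversibility. A value of $\mathcal T-\mathcal T_{\rm out}$ above $\operatorname{arccosh}(1/\omega)/(\pi\sigma_0)$ proves that detailed balance is broken, and Eq. (5) then bounds $\kappa$ from below. Our results are bounds, and the exact formula of [7] remains more precise in its own setting. We do not claim that $\beta(\kappa)$ is optimal for $\kappa>0$, and the argument is specific to two dimensions.

---

# Supplementary Material

## SM1. Derivation of the main inequality

### Green's function

Let $R$ be the rotation by $\pi/2$, and set

$$K=p\mathbf D,\qquad \Sigma=K+\Psi R,\qquad e(u)=\nabla u\cdot K\nabla u .$$

Then $\det K=\sigma^2$ and

$$p\mathcal Lu=\nabla\cdot(K\nabla u)+\mathbf j\cdot\nabla u=\nabla\cdot(\Sigma\nabla u).\tag{S1}$$

Let $g$ solve the adjoint problem

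$$\nabla\cdot(\Sigma^T\nabla g)=-\delta_{x_0},\qquad g=0\ \text{ on }\Gamma,\qquad \mathbf n\cdot K\nabla g=0\ \text{ on the wall}.\tag{S2}$$

We use the maximum principle, Hopf's lemma, and the following standard regularity facts [15, 16]. The function $g$ is positive off $\Gamma$ and has a logarithmic pole at $x_0$. Away from $x_0$, it is continuous on $\overline\Omega$ and has a square-integrable gradient. Apart from this pole and the endpoints of $\Gamma$, both $g$ and $h$ are smooth up to the boundary.

Any $u$ that obeys the boundary conditions in (2) satisfies

$$u(x_0)=-\int_\Omega g\,p\,\mathcal Lu\,dx.\tag{S3}$$

In particular, $\mathcal T(x_0)=\int gp\,dx$. Let $g_{\rm out}$ be the Green's function for which the whole outer boundary absorbs, and put $W=g-g_{\rm out}$. This gives the identity in (4). The function $W$ has no pole, equals $g$ on the outer boundary, and satisfies the reflecting condition on the holes. Hence

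$$0\le W\le M,\qquad M:=\text{the maximum of $g$ on the outer boundary}.$$

It remains to prove that

$$\omega\cosh(\alpha\sigma_0M)\le1,\qquad \alpha=\alpha(\kappa).\tag{S4}$$

We may assume $M>0$.

### Level curves

Call $t>0$ regular if it is a regular value of $g$ and of its restriction to the wall. By Sard's theorem, almost every $t$ is regular. The level set $C_t=\{g=t\}$ then stays away from $\Gamma$. It consists of finitely many smooth loops and of arcs that end on the wall.

*There are no loops when $t<M$.* If a loop did not surround $x_0$, the maximum principle would give $g\equiv t$ inside it, because $\Gamma$ lies outside. This contradicts regularity. If a loop surrounded $x_0$, we would have $g\le t$ outside it, and hence $M\le t$.

On $C_t$ we define the flux measure $d\nu_t=e(g)\,|\nabla g|^{-1}ds$. The divergence theorem for $K\nabla g-(g-t)\mathbf j$ on $\{g>t\}$ shows that $\nu_t$ has total mass one. The coarea formula reads

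$$\int_\Omega f\,e(g)\,dx=\int_0^\infty dt\int f\,d\nu_t .\tag{S5}$$

If $f$ is smooth on $\{g\ge t\}$ and $f\,\mathbf n\cdot\Sigma^T\nabla g=0$ on the wall, then (S2) gives

$$\int f\,d\nu_t=f(x_0)-\int_{g>t}\nabla g\cdot\Sigma\nabla f\,dx .\tag{S6}$$

Let $B$ be a smooth function of one variable that vanishes near $0$. We apply (S6) to $f=B(h)$. We then test the equation $\nabla\cdot(\Sigma\nabla h)=0$ against $(g-t)_+B'(h)$, which vanishes on all of $\partial\Omega$. The two steps give

$$\begin{aligned}\int B(h)\,d\nu_t&=B(\omega)-\int_{g>t}B'(h)\,\nabla g\cdot\Sigma\nabla h\,dx\\ &=B(\omega)+\int_\Omega(g-t)_+B''(h)\,e(h)\,dx .\end{aligned}\tag{S7}$$

The stream function does not appear in the last expression.

### A differential inequality

For regular $t$ and $\lambda\ge0$, define

$$\Phi(t,\lambda)=\int(h-\lambda)_+\,d\nu_t .$$

As a function of $\lambda$, it is convex, nonincreasing and 1-Lipschitz. Approximating $(h-\lambda)_+$ by smooth convex functions $B(h)$ in (S7) shows that $\Phi$ is also convex and nonincreasing in $t$, and that

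$$(\omega-\lambda)_+\le\Phi(t,\lambda)\le(1-\lambda)_+ .\tag{S8}$$

It therefore extends continuously to all $t>0$, with the same properties.

For a function $f$ on $\Omega$, let $[f]$ be the image of the measure $f\,dx$ under the map $x\mapsto(g,h)$. In the sense of distributions on $\{t>0,\ \lambda>0\}$,

$$\Phi_{\lambda\lambda}=[e(g)],\qquad \Phi_{t\lambda}=-[\nabla g\cdot\Sigma\nabla h],\qquad \Phi_{tt}=[e(h)].\tag{S9}$$

To see this, note that $\int B(h)\,d\nu_t=\int\Phi(t,\lambda)B''(\lambda)\,d\lambda$, and take $\chi\in C_c^\infty(0,\infty)$. Integrating against $\chi(t)$ and using (S5) gives the first identity. Integrating the first line of (S7) against $\chi'(t)$ gives the second. Integrating the second line against $\chi''(t)$ gives the third.

Let $J=\nabla g\cdot R\nabla h$, so that $|J|=|\nabla g|\,|\partial_sh|$ on $C_t$. Consider the open set

$$\mathcal O=\{(t,\lambda):\ 0<t<M,\ \lambda>0,\ \Phi(t,\lambda)>0\}.$$

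If $t$ is regular and $(t,\lambda)\in\mathcal O$, then $h>\lambda$ somewhere on an arc of $C_t$, while $h=0$ at both ends of that arc. So $h$ takes the value $\lambda$ at least twice on $C_t$. By the coarea formula,

$$[\,|J|\,]\ge2\,dt\,d\lambda\quad\text{on }\mathcal O.\tag{S10}$$

For real $u$ and $v>0$, the inequality $e(f)\,e(g)\ge\sigma^2(\nabla g\cdot R\nabla f)^2$ with $f=h+ug$ gives

$$e(h+ug)+v^2e(g)\ge2v\sigma|J| .$$

Since $\nabla g\cdot\Sigma\nabla h=\nabla g\cdot K\nabla h+\Psi J$ and $|\Psi|\le\kappa\sigma$, it follows that

$$e(h)+2u\,\nabla g\cdot\Sigma\nabla h+(u^2+v^2)\,e(g)\ge2(v-\kappa|u|)\,\sigma|J| .$$

Combining this with (S9) and (S10), we find that for all constants with $v>\kappa|u|$,

$$\mathcal A_{u,v}\Phi:=\Phi_{tt}-2u\,\Phi_{t\lambda}+(u^2+v^2)\,\Phi_{\lambda\lambda}\ge4\sigma_0(v-\kappa|u|)\quad\text{on }\mathcal O.\tag{S11}$$

Each $\mathcal A_{u,v}$ is an elliptic operator with constant coefficients.

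### Comparison with a self-similar profile

In SM4 we construct a convex $C^1$ function $P$ on $[0,\infty)$ with the following properties. It satisfies $P'(0)=-1$, is positive on $[0,1)$, vanishes on $[1,\infty)$, and is $C^2$ on $(0,1)$. Put $m=P-yP'$, which is positive on $(0,1)$. For every $y\in(0,1)$ there are numbers $\xi\ge0$ and $\eta>0$ such that

$$m(y)+P''(y)\left[(y-\xi)^2+\eta^2\right]=\frac4\alpha(\eta-\kappa\xi).\tag{S12}$$

The left side is positive, so $\eta>\kappa\xi$.

Fix $\epsilon>0$, $0<M'<M$, and $a>0$ with $(1+\epsilon)a<\alpha\sigma_0$. Define

$$U(t,\lambda)=(1+\epsilon)\,A(t)\,P\!\left(\frac{\lambda}{A(t)}\right),\qquad A(t)=\frac{\cosh a(M'-t)}{P(0)\cosh aM'} .$$

We claim that $\Phi\le U$ on $(0,M]\times[0,1]$. Suppose not. Convexity of $P$ gives $U(0,\lambda)\ge(1-\lambda)_+$. By (S8), the difference $\Phi-U$ therefore attains a positive maximum at a point $(t,\lambda)$ with $t>0$. There $\Phi>0$, so $\lambda<1$. Let $y=\lambda/A(t)$. Three cases are impossible:

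- If $\lambda=0$, then $U_\lambda=-(1+\epsilon)$ while $\Phi$ is 1-Lipschitz in $\lambda$. Increasing $\lambda$ would increase $\Phi-U$.
- If $y\ge1$, then $U_\lambda=0$. The convex function $\Phi(t,\cdot)$ is positive at $\lambda$ and zero at $1$, so its left derivative at $\lambda$ is negative. Decreasing $\lambda$ would increase $\Phi-U$.
- If $t=M$ and $0<y<1$, then $U_t=(1+\epsilon)A'(M)\,m(y)>0$ while $\Phi$ is nonincreasing in $t$. Decreasing $t$ would increase $\Phi-U$.

The maximum thus lies in $\mathcal O$, at a point near which $U$ is $C^2$. Put $r=-A'/A$, so that $|r|\le a$. At this point,

$$\frac{(U_{tt},\ U_{t\lambda},\ U_{\lambda\lambda})}{1+\epsilon}=\left(A\,(a^2m+r^2y^2P''),\ \ r\,yP'',\ \ P''/A\right).$$

Choose the constants $u=Ar\xi$ and $v=Aa\eta$, evaluated at the maximum. Then $v-\kappa|u|\ge Aa(\eta-\kappa\xi)>0$, and (S12) gives

$$\begin{aligned}\mathcal A_{u,v}U&=(1+\epsilon)A\left(a^2m+P''\left[r^2(y-\xi)^2+a^2\eta^2\right]\right)\\ &\le(1+\epsilon)Aa^2\,\frac4\alpha(\eta-\kappa\xi)\ <\ 4\sigma_0(v-\kappa|u|).\end{aligned}$$

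By (S11), $\mathcal A_{u,v}(\Phi-U)$ is bounded below by a positive constant near this point. After a linear change of variables, $\Phi-U$ is a continuous, strictly subharmonic function there. Such a function has no local maximum, which proves the claim.

Together with (S8), the claim yields

$$\omega\le\Phi(M,0)\le(1+\epsilon)\,\frac{\cosh a(M-M')}{\cosh aM'} .$$

Letting $M'\to M$, $\epsilon\to0$ and $a\to\alpha\sigma_0$ proves (S4), and hence (4).

## SM2. Derivation of the lower bound

Throughout this section $\Omega$ is simply connected, so $\Psi=0$ on all of $\partial\Omega$.

### From the Green's function to the MFPT

We first show that

$$\int_\Omega(M-g)_+\,p\,dx\le C,\qquad\text{and hence}\qquad \mathcal T(x_0)\ge M-C,\tag{S13}$$

with $C$ depending only on $\Omega$, $x_0$, $p$ and $\mathbf D$.

For $0<t<M$, let $f_t=\min\{(M-g)_+,\,M-t\}$. By (S5), $\int e(f_t)\,dx=M-t$. Map the unit disk conformally onto $\Omega$, sending $0$ to $x_0$. This map has a bounded derivative. By the maximum principle, the image of each circle centered at $0$ contains a point where $g\ge M$, that is, where $f_t=0$. On each such circle, Wirtinger's inequality gives $\int f_t^2\,d\theta\le4\int(\partial_\theta f_t)^2d\theta$. Integrating over the radius, we get $\|f_t\|_{L^2}\le C\|\nabla f_t\|_{L^2}$.

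The Sobolev embedding $H^1\subset L^4$ now gives $\int f_t^4\,p\,dx\le C(M-t)^2$. Since $f_t=M-t$ on $\{g\le t\}$,

$$\int_{g\le t}p\,dx\le\min\left\{1,\ \frac{C}{(M-t)^2}\right\}.$$

Integration over $t\in(0,M)$ proves (S13).

### From the harmonic measure to the Green's function

Let $\Gamma$ be a single proper arc, so that the wall is connected. By (S13), Eq. (8) follows from

$$2\omega\ge e^{-\beta(\kappa)\sigma_1M}.\tag{S14}$$

The field $\Sigma^T\nabla g$ is divergence-free off $x_0$, has unit flux into $x_0$, and is tangent to the wall. The relation $\nabla\psi=R\Sigma^T\nabla g$ therefore defines a function $\psi$ modulo $1$, which we normalize to vanish on the wall. Along a regular level curve, $d\psi=d\nu_t$. Each component of $C_t$ increases $\psi$ by a positive integer, and the total mass is one. Hence $\psi$ is uniformly distributed modulo $1$ under $\nu_t$.

From $R^TKR=\sigma^2K^{-1}$ we obtain

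$$\Sigma K^{-1}\Sigma^T=\Big(1+\frac{\Psi^2}{\sigma^2}\Big)K,\qquad e(\psi)=(\sigma^2+\Psi^2)\,e(g),\qquad \nabla g\cdot K\nabla\psi=\Psi\,e(g).\tag{S15}$$

Fix $\epsilon>0$ and set

$$w=2\sin^2(\pi\psi),\qquad f=\ln(h+\epsilon),\qquad F(t)=\int wf\,d\nu_t .$$

The function $F$ is bounded. The field $w\Sigma^T\nabla g$ is divergence-free and vanishes on the wall. For $0\le\chi\in C_c^\infty(0,\infty)$, Eq. (S5) and an integration by parts therefore give

$$\langle F',\chi\rangle=\int\chi(g)\,w\,\nabla g\cdot\Sigma\nabla f\,dx .$$

We test the equation $\nabla\cdot(\Sigma\nabla f)=-e(f)$ against $\chi(g)w$. For any $\mu>0$, this gives

$$\langle F''-\mu F',\chi\rangle=\int\chi(g)\left[\mathbf v\cdot\Sigma\nabla f-w\,e(f)\right]dx,\qquad \mathbf v=w'\nabla\psi-\mu w\nabla g,$$

where $w'=dw/d\psi$. Let $k=1+\kappa^2$. By Young's inequality and (S15), the bracket is at most

$$\frac{\mathbf v\cdot\Sigma K^{-1}\Sigma^T\mathbf v}{4w}\le\frac k4\left(k\sigma_1^2\,\frac{w'^2}{w}+2\mu\kappa\sigma_1|w'|+\mu^2w\right)e(g).$$

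The averages of $w'^2/w$, $|w'|$ and $w$ over $\psi$ are $4\pi^2$, $4$ and $1$. Choosing $\mu=2\pi\sigma_1\sqrt k$, we get

$$F''-\mu F'\le\mu\beta\sigma_1 .$$

Thus $e^{-\mu t}(F'+\beta\sigma_1)$ is nonincreasing. If it were ever negative, $F$ would tend to $-\infty$, which is impossible. Hence $F'\ge-\beta\sigma_1$ on $(0,\infty)$.

It remains to evaluate $F$ at both ends. For $t>M$, the set $\{g\ge t\}$ does not meet the boundary. Equation (S7) then also holds for $B(h)=h$, and gives $\int h\,d\nu_t=\omega$. Jensen's inequality for the probability measure $w\,d\nu_t$ yields $F(t)\le\ln(2\omega+\epsilon)$.

For $t\to0$, take a cutoff $\zeta\ge0$ that equals $1$ near the two endpoints of $\Gamma$ and is supported in small disks around them. It can be chosen with $\|\nabla\zeta\|_{L^2}$ bounded independently of their radius. By (S6), $\int\zeta\,d\nu_t$ is at most a constant times the $L^2$ norm of $\nabla g$ on these disks. This is small for small disks, uniformly in $t$. Away from the endpoints, $h\to1$ uniformly on $C_t$ as $t\to0$. Hence $F(t)\to\ln(1+\epsilon)$.

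Combining the three estimates gives $\ln(2\omega+\epsilon)\ge\ln(1+\epsilon)-\beta\sigma_1M$. Letting $\epsilon\to0$ proves (S14).

## SM3. Asymptotic optimality in an arbitrary domain

Equation (4), the bound $\mathcal T_{\rm out}\le|\Omega|/(4\pi D)$ and the monotonicity of $\alpha$ show that the limit in (7) is at most $1/\alpha(\kappa)$. We now construct flows that approach this value. We set $D=1$.

### Shear flow in a strip

Let $Q$ be a smooth, compactly supported function on $\mathbb R$ with $|Q|\le\kappa$. Define

$$Y(\rho)=\int_\rho^\infty\frac{d\rho'}{1+(\rho'+Q(\rho'))^2},\qquad H=Y(-\infty),\qquad S(Y(\rho))=Q(\rho).$$

Then $S$ is smooth and compactly supported in $(0,H)$. We use it as a stream function in the strip $\mathbb R\times(0,H)$, with coordinates $(X,Y)$. The generator is $\Delta+S'(Y)\partial_X$, and it has two explicit solutions.

The first is $e^{-X}\varphi(Y)$, where $\varphi>0$ is defined by $\varphi'/\varphi=\rho(Y)+S$. Indeed, $d\rho/dY=-1-(\rho+S)^2$, so $\varphi''=(S'-1)\varphi$. Near the two sides of the strip, $\varphi$ is proportional to $\sin Y$ and to $\sin(H-Y)$, respectively.

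The second is $X+G(Y)$, with $G'=-S$. It satisfies the reflecting condition on both sides. Its flux through any cross-section is

$$\int_0^H\left(1+S'G\right)dY=\int_0^H(1+S^2)\,dY=\int_{-\infty}^\infty\frac{(1+Q^2)\,d\rho}{1+(\rho+Q)^2}=:\alpha_Q .\tag{S16}$$

Let $Q$ converge pointwise and boundedly to $\operatorname{sgn}(\rho)\,q(|\rho|)$, with $q$ given in (S19) below. By (S20) and dominated convergence, $\alpha_Q\to\alpha(\kappa)$. It is therefore enough to reach the ratio $1/\alpha_Q$ for each fixed $Q$.

### Transfer to the domain

Map $\Omega$ conformally onto the strip so that $x_0$ goes to $(0,H/2)$. For large $\ell$, let $\Gamma$ be the closed boundary arc on which $X\le-\ell$. It shrinks to a point as $\ell\to\infty$.

Fix $X_1>0$ with $e^{-X_1}\max\varphi\le\frac12\varphi(H/2)$. Take the velocity field whose stream function is $\chi_\ell(X)S(Y)$. Here $0\le\chi_\ell\le1$, $\chi_\ell=1$ on $[2-\ell,X_1]$, and $\chi_\ell$ falls to zero over a unit interval on either side, with profiles independent of $\ell$. This flow is smooth and compactly supported in $\Omega$, and its Péclet number is at most $\kappa$.

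By conformal invariance, $\mathcal Lu\,dx=\widetilde{\mathcal L}u\,dX\,dY$. Here $\widetilde{\mathcal L}$ is the generator of the corresponding flow in the strip, equal to $\Delta+S'\partial_X$ where $\chi_\ell=1$. All constants below are independent of $\ell$.

*Harmonic measure.* The function $h$ dominates the harmonic measure of $\Gamma$ in the truncated strip $X<3-\ell$. Up to translation, the latter does not depend on $\ell$. By Hopf's lemma, $h\ge c\varphi$ on the cross-section $X=2-\ell$, for some $c>0$. The maximum principle on the rectangle $2-\ell\le X\le X_1$ then gives

$$h\ge c\,e^{2-\ell}\left(e^{-X}\varphi(Y)-e^{-X_1}\max\varphi\right).$$

Evaluating at $x_0$, we obtain

$$\ln(1/\omega)\le\ell+C.\tag{S17}$$

*Mean time.* Let $\zeta(X)$ be smooth, equal to $1$ for $X\le-2$ and to $0$ for $X\ge-1$. Let $\Theta(s)$ be smooth and convex, equal to $0$ for $s\le-1$ and to $s$ for $s\ge1$. Put $\ell'=\ell-3-\max|G|$ and

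$$u=\Theta\big(\ell'+\zeta(X)\,(X+G(Y))\big).$$

For large $\ell$, this function vanishes for $X\le2-\ell$, equals $\ell'$ for $X\ge-1$, and satisfies the reflecting condition. Convexity of $\Theta$ gives $\widetilde{\mathcal L}u\ge0$ for $X\le-2$.

On the rectangle $\mathcal R=\{-2\le X\le-1\}$, the function $E=\widetilde{\mathcal L}u$ is bounded and independent of $\ell$. The divergence theorem and (S16) give $\int_{\mathcal R}E\,dX\,dY=-\alpha_Q$. Since $p=1/|\Omega|$, Eq. (S3) yields

$$|\Omega|\,\ell'\le-\int_{\mathcal R}gE\,dX\,dY\le\alpha_QM+C\int_\Omega|g-M|\,p\,dx .$$

The last integral is bounded. The contribution of $(M-g)_+$ is controlled by (S13). The other contribution is at most $\mathcal T_{\rm out}(x_0)\le|\Omega|/(4\pi)$, because $(g-M)_+\le g_{\rm out}$. Using (S13) again, and then (S17), we obtain

$$\mathcal T(x_0)\ge\frac{|\Omega|}{\alpha_Q}\,\ell-C\ge\frac{|\Omega|}{\alpha_Q}\ln\frac1\omega-C'.\tag{S18}$$

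In particular, $\mathcal T(x_0)\to\infty$ as $\ell\to\infty$, so $\omega\to0$ by (6). This completes the proof of (7).

## SM4. Derivation of the identity (S12)

For $\rho>0$, define

$$q(\rho)=\min\left\{\kappa,\ \frac{\sqrt{\rho^2+4}-\rho}{2}\right\},\qquad z(\rho)=\frac{1+q^2}{\rho+2q}.\tag{S19}$$

The second entry of the minimum is the positive root of $q^2+\rho q=1$. Hence

$$z-q=\frac{1-\rho q-q^2}{\rho+2q}\ge0,$$

with equality whenever $q<\kappa$. We first check that

$$2\int_0^\infty\frac{z\,d\rho}{\rho+z}=2\int_0^\infty\frac{(1+q^2)\,d\rho}{1+(\rho+q)^2}=\alpha(\kappa).\tag{S20}$$

Let $0<\kappa\le1$. For $\rho\le1/\kappa-\kappa$ we have $q=\kappa$, and this range contributes $(1+\kappa^2)(\pi/2-2\arctan\kappa)$ to the integral. On the remaining range, the substitution $\rho=1/q-q$ gives

$$\int_0^\kappa(1+q^2)\,dq=\kappa+\frac{\kappa^3}{3}.$$

The sum is $\alpha(\kappa)/2$. For $\kappa=0$ the integral equals $\pi/2$, and for $\kappa\ge1$ the function $q$ no longer depends on $\kappa$. This proves (S20).

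We also note that, with $\theta=\pi/2-2\arctan\kappa$, one has $\alpha'(\kappa)=4\kappa(\theta-\tan\theta)<0$ for $0<\kappa<1$. Thus $\alpha$ is decreasing on $[0,1]$.

Now set

$$y(\rho)=\exp\left(-\int_0^\rho\frac{d\rho'}{\rho'+z(\rho')}\right),\qquad s(\rho)=\frac2\alpha\int_0^\rho\frac{z(\rho')\,d\rho'}{\rho'+z(\rho')} .$$

As $\rho$ runs from $0$ to $\infty$, $y$ decreases from $1$ to $0$. By (S20), $s$ increases from $0$ to $1$. We regard $s$ as a function of $y$ and define

$$P(y)=\int_y^1s\,dy'\quad(0\le y\le1),\qquad P(y)=0\quad(y\ge1).$$

This function is convex and $C^1$, with $P'(0)=-1$. On $(0,1)$ it satisfies

$$P''=\frac{2z}{\alpha y},\qquad m=P+ys=\frac2\alpha\,y\rho .$$

The second identity holds because both sides vanish at $\rho=0$ and have the same derivative in $\rho$, namely $\frac2\alpha\frac{yz}{\rho+z}$.

Finally, take $\eta=y/z$ and $\xi=\eta(z-q)\ge0$. Then $y-\xi=q\eta$. Also $\kappa\xi=q\xi$, because $\xi=0$ unless $q=\kappa$. Using $z\rho=1+q^2-2qz$, we find

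$$m+P''\left[(y-\xi)^2+\eta^2\right]=\frac{2\eta}{\alpha}\left(z\rho+1+q^2\right)=\frac{4\eta}{\alpha}\big(1-q(z-q)\big)=\frac4\alpha(\eta-\kappa\xi),$$

which is (S12).
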